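\documentclass[reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\labelenumi}{(\alph{enumi})}
\newcommand{\W}{\mathbf G}
\newcommand{\bd}{\partial}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cI}{\mathcal I}
\newcommand{\cU}{\mathcal U}
\newcommand{\less}{\preccurlyeq}
\newcommand{\shift}[1]{\stackrel{#1}{\preccurlyeq}}

\title{Optimal spectral shifts for homomorphisms of discrete weighted graphs}
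\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this article, we study which eigenvalue inequalities are implied by a
homomorphism of finite magnetic weighted graphs. Fabila-Carrasco, Lled\'o and
Post showed that such a homomorphism can only raise the eigenvalues of the
Laplacian. They obtained a reverse inequality, with a shift of the index, when
the homomorphism is measure preserving. We remove this hypothesis and compute
the smallest possible shift for every homomorphism and every magnetic potential.
The answer counts certain sinks of a directed graph, built from the vertices and
edges at which the measure is not preserved.

We also prove finer inequalities, in which the shift depends on the index and is
given by an optimal branching. For connected graphs without magnetic potential,
we obtain the complete list of implied inequalities between an eigenvalue of one
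graph and an eigenvalue of the other. Applications include interlacing under
perturbations of full rank and a threshold for the magnetic flux at which the
optimal shift jumps.
\end{abstract}

\maketitle

\section{Introduction}

Comparing two operators through their ordered eigenvalues is a basic tool of
spectral graph theory. Deleting edges, contracting vertices and passing to
quotients all lead to interlacing inequalities, with many uses in combinatorics
(see e.g.~\cite{Hae95,BH12}). With weights on both vertices and edges, and with a
magnetic potential, the combinatorial, standard, signless and signed Laplacians
become instances of one operator. Its underlying structure $\W=(G,\alpha,w)$ is
called a \emph{magnetic weighted graph}, or MW-graph.

Fabila-Carrasco, Lled\'o and Post~\cite{FLP22} derived many such inequalities from
a single principle. An \emph{MW-homomorphism} $\psi\colon\W\to\W'$ is a graph
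homomorphism which respects the potentials and satisfies $\psi_*w\ge w'$ on
vertices and $\psi_*w\le w'$ on edges. Let $n$ and $n'$ be the orders of the two
graphs. Their main theorem \cite[Theorem~3.14]{FLP22} says that
$\lambda_k(\W)\le\lambda_k(\W')$ for all $k\le n'$, written $\W\less\W'$. If
$\psi$ is \emph{measure preserving}, i.e.\ $\psi_*w=w'$, it also gives
$\lambda_k(\W')\le\lambda_{k+n-n'}(\W)$, written $\W'\shift{n-n'}\W$.

In this article, we treat arbitrary MW-homomorphisms. Let $D_V$ and $D_E$ be the
sets of vertices and edges of $G'$ at which the weight inequalities are strict. We
call $(D_V,D_E)$ the \emph{defect} of $\psi$. A spectral relation is \emph{forced}
if it holds for all weights which make $\psi$ an MW-homomorphism with this defect.
The forced relations are governed by a directed graph on the vertices of $G'$. Its
edges are those in $D_E$ together with those \emph{starting} in $D_V$. Our results
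are the following.
\begin{itemize}
\item \emph{Optimal shift} (Theorems~\ref{thm:shift} and~\ref{thm:opt-shift}): Let
$\tau$ be the number of weakly balanced sinks of this directed graph
(Definition~\ref{def:weak}). Without magnetic potential, $\tau$ is just the number
of strongly connected components with no outgoing edge. Then
\[
  \W\less\W'\shift{n-\tau}\W .
\]
For every $\psi$, every defect and every magnetic potential, no smaller shift is
forced.

\item \emph{Index-dependent shift} (Theorem~\ref{thm:index}): Letting the balanced
sinks grow step by step produces integers $b_1\ge b_2\ge\dots$
(Definition~\ref{def:sequence}). Put $\gamma_k=\sum_t\max\{b_t-k+1,0\}$. Then, for
every magnetic potential,
\[
  \lambda_k(\W')\le\lambda_j(\W)\qquad\text{whenever } j+\gamma_k>n .
\]

\item \emph{Completeness} (Theorem~\ref{thm:complete}): Let $G$ be connected and
let $\alpha'$ be trivial or, more generally, satisfy the flux condition of
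Definition~\ref{def:loose}. Then $\lambda_k(\W')\le\lambda_j(\W)$ is forced if and
only if $j+\gamma_k>n$, and $\lambda_j(\W)\le\lambda_k(\W')$ is forced if and only
if $j\le k$.
\end{itemize}
For an empty defect we have $\tau=n'$ and recover the theorem of~\cite{FLP22}.
The upper bounds on $\lambda_k(\W')$ hold even without the weight inequalities.

One might expect the optimal shift to be $n-n'$ plus the rank of the perturbation,
as given by the classical arguments of Cauchy and Weyl (Remark~\ref{rem:rank}).
This is not the case. On a path with $4m+1$ vertices there is a defect of full
rank, so that those arguments give nothing, for which
\[
  \lambda_2(\W')\le\lambda_{3m+2}(\W)
\]
is forced, and the index $3m+2$ is optimal (Example~\ref{ex:spider}). The optimal
shift can also depend on the size of a magnetic flux, and not only on whether it
vanishes (Proposition~\ref{prp:flux}). When the flux condition fails, we determine
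the optimal uniform shift, but we leave open the optimal bound for each
individual index.

We now compare these results with earlier work. Contraction of two vertices was
studied in~\cite{CDH04,HPS09,AT14}, and quotients of weighted graphs
in~\cite{But07,HJ13,AWW21}. Besides~\cite{FLP22}, the closest result is due to
Horak and Jost \cite[Theorem~1.1]{HJ13}, who sharpen a theorem of
Butler~\cite{But07}. They lower the vertex and edge weights on a subgraph $H$. The
resulting shifts are the order of $H$ in one direction and the rank of its
coboundary operator in the other. Each of these inequalities involves only one of
the sets $D_V$ and $D_E$, whereas the effects described above come from their
interaction. Leiter and Zelazo~\cite{LZ21} prove interlacing for special
contractions, allowing different test spaces for the two inequalities, as we do.
Bronski and DeVille \cite[Theorem~2.8]{BD13} answer a question similar in spirit
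to ours for a single operator: they find the extreme values of the inertia of a
Laplacian whose edge weights have prescribed signs.

Our growth process is a version of the algorithm of Chu and Liu~\cite{CL65} and
Edmonds~\cite{Edm67} for optimal branchings. The nested family it produces
corresponds to Fulkerson's dual solution~\cite{Ful74}. We also use three standard
tools: the discrete maximum principle, the ground state representation (see
e.g.~\cite{KLW21}) and separation of convex sets. The main new step is
Proposition~\ref{prp:count}, which turns the nested family into an inequality
between eigenvalue counting functions.

\subsection*{Structure of the article}
Section~\ref{sec:graphs} fixes the notation and defines the numbers $\tau$ and
$\gamma_k$. In Section~\ref{sec:bounds} we prove the eigenvalue inequalities, and
in Section~\ref{sec:optimal} we construct weights which show their optimality.
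Section~\ref{sec:applications} contains consequences and examples.

\section{Magnetic weighted graphs and the defect of a homomorphism}
\label{sec:graphs}

In this section, we recall the setting of~\cite{FLP22} and introduce the
combinatorial data of a homomorphism. All graphs are finite, and they may have
loops and multiple edges.

\subsection{MW-graphs and their Laplacians}
\label{sec:laplacians}

The edges of a graph $G=(V,E,\bd)$ are oriented. An edge $e$ runs from $\bd_-e$ to
$\bd_+e$, and $E$ also contains the reversed edge $\bar e\ne e$. For $C\subset V$,
let $E_C$ be the set of edges starting in $C$. A \emph{path} is a possibly empty
sequence of consecutive edges, with repetitions allowed. It is an
\emph{$A$-path} if all its edges lie in $A\subset E$. A \emph{cycle} is a
non-empty closed path whose edges start at distinct vertices.

An \emph{MW-graph} $\W=(G,\alpha,w)$ carries vertex weights $w(v)>0$, edge weights
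$w_e=w_{\bar e}>0$ and a magnetic potential $\alpha\colon E\to\R/2\pi\mathbb Z$
with $\alpha_{\bar e}=-\alpha_e$. The \emph{flux} of a closed path is the sum of
$\alpha$ along it, and $\alpha$ is \emph{trivial} if all fluxes vanish. For a
scalar or vector-valued function $f$ on $V$ we put
\[
  \nabla_ef:=\mathrm e^{\mathrm i\alpha_e}f(\bd_+e)-f(\bd_-e).
\]
The Laplacian
$(\Delta_\alpha f)(v)=-w(v)^{-1}\sum_{\bd_-e=v}w_e\nabla_ef$ acts in
$\ell_2(V,w)$. We list its eigenvalues, with multiplicity, as
$0\le\lambda_1(\W)\le\lambda_2(\W)\le\dots$, and write $N_\W(\lambda)$ for the
number of those which are at most $\lambda$. In particular, $N_\W(0)$ is the number
of connected components on which $\alpha$ is trivial. The form of
$\Delta_\alpha-\lambda$ is
\[
  q^\W_\lambda(f)=\frac12\sum_{e\in E}w_e|\nabla_ef|^2
  -\lambda\sum_{v\in V}w(v)|f(v)|^2 .
\]

For a Hermitian form $q$ on a finite-dimensional space, let $\nu_+(q)$, $\nu_-(q)$
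and $\nu_\le(q)$ be the largest dimensions of subspaces on which $q$ is positive
definite, negative definite and negative semidefinite, respectively. Thus
$N_\W(\lambda)=\nu_\le(q^\W_\lambda)$. We use the following standard facts.
\begin{itemize}
\item[(I1)] The sum $\nu_+(q)+\nu_\le(q)$ is the dimension of the space.
Restriction to a subspace of codimension $c$ lowers each of the three numbers by
at most $c$.
\item[(I2)] Let $J$ be linear. If $p\le q\circ J$, then $\nu_+(p)\le\nu_+(q)$. If
$p\ge q\circ J$, then $\nu_-(p)\le\nu_-(q)$, and also $\nu_\le(p)\le\nu_\le(q)$
provided $J$ is injective.
\item[(I3)] (Finsler's lemma) If $p\ge0$ and $q$ is positive definite on the kernel
of $p$, then $q+Lp$ is positive definite for all large $L$.
\end{itemize}

\subsection{Homomorphisms and their defects}

From now on, $\W=(G,\alpha,w)$ and $\W'=(G',\alpha',w')$ have orders $n$ and $n'$,
and $G'=(V',E',\bd)$. For an integer $s\ge0$, we write $\W'\shift{s}\W$ if
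$n-s\le n'$ and $\lambda_k(\W')\le\lambda_{k+s}(\W)$ for $1\le k\le n-s$.
Equivalently,
\begin{equation}\label{eq:shift}
  N_\W(\lambda)\le N_{\W'}(\lambda)+s\qquad\text{for all }\lambda\ge0 .
\end{equation}
The shift $s=0$ is omitted from the notation.

\begin{definition}[M- and MW-homomorphisms, \cite{FLP22}]
An \emph{M-homomorphism} $\psi\colon\W\to\W'$ consists of maps $V\to V'$ and
$E\to E'$ which commute with $\bd_\pm$ and with edge reversal, and which satisfy
$\alpha=\alpha'\circ\psi$. The push-forward $\psi_*w$ assigns to a vertex or edge
of $G'$ the total weight of its preimages. We call $\psi$ an
\emph{MW-homomorphism} if $\psi_*w\ge w'$ on $V'$ and $\psi_*w\le w'$ on $E'$, and
\emph{measure preserving} if equality holds in both cases.
\end{definition}

Since $w'>0$, an MW-homomorphism is surjective on the vertices.

\begin{theorem}[{\cite[Theorem~3.14]{FLP22}}]\label{thm:flp}
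If $\psi\colon\W\to\W'$ is an MW-homomorphism, then $\W\less\W'$. If $\psi$ is
measure preserving, then also $\W'\shift{n-n'}\W$.
\end{theorem}

\begin{definition}[Defect, forced relations]
The \emph{defect} of an M-homomorphism $\psi$ is the pair
\[
  D_V:=\{v\in V'\mid(\psi_*w)(v)>w'(v)\},\qquad
  D_E:=\{e\in E'\mid(\psi_*w)_e<w'_e\}.
\]
If $\psi$ is an MW-homomorphism, a relation between the two spectra is
\emph{forced} by $\psi$ if it holds for all weights on $G$ and $G'$ for which
$\psi$ is an MW-homomorphism with the same defect. The potentials are kept fixed.
\end{definition}

Note that $D_E$ is invariant under reversal and contains $E'\setminus\psi(E)$. We
call a pair $(D_V,D_E)$ of subsets of $V'$ and $E'$ \emph{admissible} if $D_E$ has
these two properties. The remaining notions in this section depend only on $G'$,
$\alpha'$ and such a pair.

\begin{definition}[Loose edges, flux condition]\label{def:loose}
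The set of \emph{loose} edges is $A_1:=D_E\cup E'_{D_V}$. An edge $e\in E'$ is
\begin{enumerate}
\item \emph{rigid} if neither $e$ nor $\bar e$ is loose, i.e.\ $e\notin D_E$ and
$\bd_\pm e\notin D_V$;
\item \emph{one-way} if $e$ is loose and $\bar e$ is not, i.e.\ $e\notin D_E$,
$\bd_-e\in D_V$ and $\bd_+e\notin D_V$;
\item \emph{two-way} if both are loose, i.e.\ $e\in D_E$ or both ends of $e$ lie
in $D_V$.
\end{enumerate}
We denote these sets by $E_0$, $E_1$ and $E_2$, so that
$E'=E_0\sqcup E_1\sqcup\overline{E_1}\sqcup E_2$. The \emph{flux condition} holds
if no one-way edge lies on a cycle of non-zero flux.
\end{definition}

The flux condition is satisfied if $\alpha'$ is trivial. It is satisfied for every
$\alpha'$ if $D_V=\emptyset$, or if all one-way edges are bridges.

\subsection{Sinks and the sink sequence}

Let $A\subset E'$. An \emph{$A$-sink} is a non-empty set $C\subset V'$ such that no
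edge of $A$ leaves $C$, and an $A$-path leads from each vertex of $C$ to each other
one. Distinct $A$-sinks are disjoint, and from every vertex an $A$-path leads to
some $A$-sink. The sink $C$ is \emph{balanced} if all closed $A$-paths in $C$ have
flux zero. In this case, transporting the value $1$ from a base point along
$A$-paths gives a function $\varphi_C$ on $C$ with
\begin{equation}\label{eq:phi}
  |\varphi_C|=1\qquad\text{and}\qquad
  \nabla_e\varphi_C=0\quad\text{for all }e\in A\cap E'_C .
\end{equation}
It is well defined because two $A$-paths with the same ends can be closed up by the
same return path.

\begin{definition}[Sink sequence]\label{def:sequence}
Starting from the loose edges $A_1$, define for $t\ge1$
\[
  \cS_t:=\{\text{balanced $A_t$-sinks}\},\qquad
  A_{t+1}:=A_t\cup\bigcup_{C\in\cS_t}E'_C,\qquad b_t:=|\cS_t| .
\]
For $1\le k\le n'$ we set
$\gamma_k:=\sum_{t\ge1}\max\{b_t-k+1,0\}\in\{0,1,\dots,\infty\}$.
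\end{definition}

\begin{lemma}\label{lem:nested}
Let $s\le t$ and $C\in\cS_t$. Then every member of $\cS_s$ which meets $C$ is
contained in $C$, and there is at least one such member. In particular,
$b_1\ge b_2\ge\dots$. Moreover, $b_t=N_{\W'}(0)$ for large $t$.
\end{lemma}

\begin{proof}
No edge of $A_s\subset A_t$ leaves $C$. Hence an $A_s$-sink meeting $C$ lies in
$C$, and $C$ contains an $A_s$-sink. The latter is balanced, since its closed
$A_s$-paths are closed $A_t$-paths in $C$. For large $t$ we have $A_{t+1}=A_t$.
Each member of $\cS_t$ is then a connected component with trivial potential.
Conversely, each such component contains a member of $\cS_t$.
\end{proof}

\begin{definition}[Weakly balanced sinks]\label{def:weak}
An $A_1$-sink $C$ is \emph{weakly balanced} if, for some $N$, there is a non-zero
map $\Phi\colon C\to\C^N$ such that all edges $e$ starting in $C$ satisfy
\begin{equation}\label{eq:weak}
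  \nabla_e\Phi=0\quad\text{if }e\in E_2,\qquad
  \|\nabla_e\Phi\|\le\|\Phi(\bd_+e)\|\quad\text{if }e\in E_1 .
\end{equation}
We denote the number of weakly balanced $A_1$-sinks by $\tau$.
\end{definition}

These conditions are linear in the Gram matrix of $\Phi$, so they form a
semidefinite feasibility problem. If \eqref{eq:weak} holds at a loose edge $e$, then
\begin{equation}\label{eq:support}
  \Phi(\bd_-e)\ne0\quad\Longrightarrow\quad\Phi(\bd_+e)\ne0 .
\end{equation}
In particular, a map as in Definition~\ref{def:weak} vanishes nowhere on $C$.

\begin{lemma}\label{lem:weak}
We have $b_1\le\tau\le n'$. Under the flux condition, $\tau=b_1$.
\end{lemma}

\begin{proof}
A balanced sink $C$ is weakly balanced, with $\Phi=\varphi_C$, and there are at most
$n'$ sinks. A sink which is not balanced contains a cycle of loose edges with
non-zero flux. Under the flux condition, all edges of this cycle are two-way. Then
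\eqref{eq:weak} forces $\Phi$ to vanish on the cycle, so the sink is not weakly
balanced.
\end{proof}

\begin{example}
If $\psi$ is measure preserving, then $A_1=\emptyset$ and every vertex forms a
balanced sink. Hence $\tau=b_1=n'$ and $A_2=E'$, and $\gamma_k=n'-k+1$ for
$k>N_{\W'}(0)$.
\end{example}

\begin{remark}[The rank bound]\label{rem:rank}
Let $\psi$ be an MW-homomorphism and $\lambda>0$. The non-negative form
$q^{\W'}_\lambda(f)-q^\W_\lambda(f\circ\psi)$ has the kernel
\[
  \cU_0=\{f\mid f=0\text{ on }D_V,\ \nabla_ef=0\text{ for }e\in D_E\}.
\]
Restriction to $\cU_0$ gives the shift $n-\dim\cU_0$, which is $n-n'$ plus the rank
of this form. The number $\dim\cU_0$ counts only the balanced $A_1$-sinks which are
\emph{disjoint from $D_V$}. In particular, $\dim\cU_0\le\tau$.
\end{remark}

\section{Inertia estimates and spectral preorder}
\label{sec:bounds}

In this section, $\psi\colon\W\to\W'$ is any M-homomorphism and $\lambda\ge0$. No
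inequalities between the weights are assumed.

\subsection{Two auxiliary forms and the uniform shift}

For $f\colon V'\to\C$ put $\rho_e(f):=|\nabla_ef|^2-|f(\bd_+e)|^2$ and
\begin{align*}
  Q(f)&:=\frac12\sum_{e\in E_0}w'_e|\nabla_ef|^2+\sum_{e\in E_1}w'_e|f(\bd_+e)|^2
        -\lambda\sum_{v\notin D_V}w'(v)|f(v)|^2,\\
  Q'(f)&:=Q(f)+\sum_{e\in E_1}w'_e\rho_e(f).
\end{align*}

\begin{lemma}\label{lem:forms}
\leavevmode
\begin{enumerate}
\item We have $\nu_+(Q)\le n-N_\W(\lambda)$.
\item Let $\cU$ be a linear space of functions with $\nabla_ef=0$ for all
$e\in E_2$. Then $\nu_\le(Q'|_\cU)\le N_{\W'}(\lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $g$ be equal to $0$ on $D_V$ and to $f$ elsewhere. Then
\[
  q^\W_\lambda(g\circ\psi)=\frac12\sum_{e\in E'}(\psi_*w)_e|\nabla_eg|^2
  -\lambda\sum_{v\notin D_V}(\psi_*w)(v)|f(v)|^2 .
\]
Drop the terms with $e\in E_2$. On the remaining edges $\psi_*w\ge w'$, and on the
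vertices outside $D_V$ we have $\psi_*w\le w'$. Moreover, $\nabla_eg=\nabla_ef$ for
$e\in E_0$, and $|\nabla_eg|=|\nabla_{\bar e}g|=|f(\bd_+e)|$ for $e\in E_1$. Thus
$q^\W_\lambda(g\circ\psi)\ge Q(f)$, and (I2) applies.

(b) For $f\in\cU$ we have
$q^{\W'}_\lambda(f)=Q'(f)-\lambda\sum_{v\in D_V}w'(v)|f(v)|^2\le Q'(f)$.
\end{proof}

\begin{theorem}[Uniform shift]\label{thm:shift}
Every M-homomorphism satisfies $\W'\shift{n-\tau}\W$. In particular, every
MW-homomorphism satisfies $\W\less\W'\shift{n-\tau}\W$.
\end{theorem}

\begin{proof}
Let $C$ be a weakly balanced sink, with $\Phi=(\Phi_1,\dots,\Phi_N)$ as in
Definition~\ref{def:weak}. Then $\sum_i\rho_e(\Phi_i)\le0$ for all
$e\in E_1\cap E'_C$. Multiplying by $w'_e$ and summing over $e$, we find a non-zero
component $f_C$ of $\Phi$ with
\[
  \sum_{e\in E_1\cap E'_C}w'_e\rho_e(f_C)\le0 .
\]
Extend each $f_C$ by zero, and let $\cU$ be the $\tau$-dimensional span of these
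functions.

Let $f=\sum_Cy_Cf_C\in\cU$. A two-way edge with one end in a sink has both ends in
it, so $\nabla_ef=0$ for all $e\in E_2$. A one-way edge starting in a weakly
balanced sink $C$ ends in $C$, so $\rho_e(f)=|y_C|^2\rho_e(f_C)$. For any other
one-way edge we have $f(\bd_-e)=0$, hence $\rho_e(f)=0$. Therefore $Q'\le Q$ on
$\cU$, and Lemma~\ref{lem:forms} gives
\[
  \tau=\nu_+(Q'|_\cU)+\nu_\le(Q'|_\cU)\le n-N_\W(\lambda)+N_{\W'}(\lambda).
\]
This is \eqref{eq:shift} with $s=n-\tau$. The relation $\W\less\W'$ comes from
Theorem~\ref{thm:flp}.
\end{proof}

\subsection{Hermitian forms on rooted forests}

For nested sinks, the inequality $Q'\le Q$ is no longer available. We replace it by
a comparison of inertia.

Let $\cL$ be a finite rooted forest, and denote the parent of a node $K$ by $K^+$.
For $y\in\C^\cL$ we set $y_{K^+}:=0$ if $K$ is a root. Two nodes are
\emph{related} if one is the parent of the other, or if they have the same parent.
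Let $Z$ be a Hermitian form which depends only on the coordinates at the roots.
Given $a_K,m_K,c_{KL}\ge0$, consider
\begin{equation}\label{eq:P}
\begin{aligned}
  P(y)&=Z(y)+\sum_{\{K,L\}\text{ related}}c_{KL}|y_K-y_L|^2
        +\sum_Ka_K|y_K|^2-\sum_Km_K|y_K|^2,\\
  P'(y)&=Z(y)+\sum_{\{K,L\}\text{ related}}c_{KL}|y_K-y_L|^2
        +\sum_Ka_K|y_K-y_{K^+}|^2-\sum_Km_K|y_K|^2 .
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:forest}
If each chain from a root to a leaf has at most $t$ nodes, then
$\nu_\le(P)\le t\,\nu_\le(P')$.
\end{lemma}

\begin{proof}
We identify forms with their matrices and write $\cD(C)$ for the set of proper
descendants of a node $C$. If $K\in\cD(C)$, then the $K$-th rows of $P$ and $P'$
are real, non-positive off the diagonal, and supported in $\cD(C)\cup\{C\}$.
Moreover, $(P'\mathbf 1)_K=-m_K$ for such $K$.

Call $C$ \emph{good} if $P'$ is positive definite on $\C^{\cD(C)}$, and \emph{bad}
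otherwise. Leaves are good, and so are all descendants of a good node.

\emph{Step 1: There are at most $(t-1)\nu_\le(P')$ bad nodes.}
Let $C_1,\dots,C_r$ be the bad nodes with no bad proper descendant. The sets
$\cD(C_i)\cup\{C_i\}$ are disjoint, and each $\cD(C_i)$ supports a non-zero vector
on which $P'\le0$. These vectors are mutually $P'$-orthogonal, so
$r\le\nu_\le(P')$. Every bad node is one of the $C_i$ or an ancestor of one of
them. As $C_i$ is not a leaf, it accounts for at most $t-1$ nodes.

\emph{Step 2: A monotone positive vector.}
Let $\cT$ consist of the good nodes which are roots or have a bad parent. The other
good nodes form the set $\cI=\bigsqcup_{C\in\cT}\cD(C)$, and $P'$ is positive
definite on $\C^\cI$. Hence there is a unique real vector $h$ with $h=1$ on $\cT$,
$h=0$ on the bad nodes, and $(P'h)_K=0$ for $K\in\cI$. We claim that
\begin{equation}\label{eq:monotone}
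  h_K\ge h_{K^+}\ge1\qquad\text{for all }K\in\cI .
\end{equation}
Let $C$ be good with $h_C\ge1$, and put $g=h-h_C\mathbf 1$. Then $g_C=0$, and
$(P'g)_K=h_Cm_K\ge0$ for $K\in\cD(C)$. Let $g_\pm\ge0$ be the positive and negative
parts of the restriction of $g$ to $\cD(C)$. The signs of the off-diagonal entries
give
\[
  0\le\langle P'g,g_-\rangle=\langle P'g_+,g_-\rangle-P'(g_-)\le-P'(g_-).
\]
Since $C$ is good, $g_-=0$, i.e.\ $h\ge h_C$ on $\cD(C)$. Induction downwards from
$\cT$ proves \eqref{eq:monotone}.

\emph{Step 3: Comparison on the good nodes.}
Write the restrictions of $P$ and $P'$ to $\C^{\cT\cup\cI}$ as $Y+M$ and $Y+M'$,
where $Y$ consists of the off-diagonal entries indexed by $\cT\times\cT$. These
entries are the same for both forms, because $\cT$ contains no node together with
its parent. The matrices $M$ and $M'$ are real and non-positive off the diagonal,
and $(M'h)_K=0$ for $K\in\cI$. Their difference is
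\[
  M(y)-M'(y)=\sum_{K\in\cI}a_K\bigl(|y_K|^2-|y_K-y_{K^+}|^2\bigr).
\]
By \eqref{eq:monotone}, every good node $K$ therefore satisfies
\begin{equation}\label{eq:super}
  (Mh)_K-(M'h)_K=a_Kh_{K^+}+\sum_{L\colon L^+=K}a_L(h_L-h_K)\ge0 .
\end{equation}
For any real symmetric matrix $X$ indexed by the good nodes, expanding the squares
gives the ground state representation
\begin{equation}\label{eq:ground}
  X(y)=\sum_K\frac{(Xh)_K}{h_K}|y_K|^2
  -\frac12\sum_{K\ne L}X_{KL}h_Kh_L\Bigl|\frac{y_K}{h_K}-\frac{y_L}{h_L}\Bigr|^2 .
\end{equation}
For $y\in\C^{\cT\cup\cI}$, define $Jy\in\C^{\cT\cup\cI}$ by $(Jy)_K=h_Ky_C$ for
$C\in\cT$ and $K\in\cD(C)\cup\{C\}$. We obtain
\[
  P(y)\ge Y(y)+\sum_{C\in\cT}(M'h)_C|y_C|^2=P'(Jy).
\]
The inequality follows from \eqref{eq:ground} for $M$ and from \eqref{eq:super}.
The equality is \eqref{eq:ground} for $M'$ and $Jy$. Here the last sum vanishes,
since $M'$ only couples nodes in the same set $\cD(C)\cup\{C\}$.

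By (I2), the restriction of $P$ to the good nodes has negative index at most
$\nu_-(P')$. Together with Step~1 and (I1), this gives
$\nu_-(P)\le t\,\nu_\le(P')$. Finally, we apply this inequality with all $m_K$
replaced by $m_K+\varepsilon$. For small $\varepsilon>0$ it reads
\[
  \nu_\le(P)=\nu_-(P-\varepsilon)\le t\,\nu_\le(P'-\varepsilon)=t\,\nu_\le(P').
  \qedhere
\]
\end{proof}

\subsection{Index-dependent shifts}

\begin{proposition}\label{prp:count}
For all $t\ge1$ and $\lambda\ge0$ we have
\[
  b_1+\dots+b_t\le n-N_\W(\lambda)+t\,N_{\W'}(\lambda).
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:forms}(a), it suffices to show that
\begin{equation}\label{eq:count}
  b_1+\dots+b_t\le\nu_+(Q)+t\,N_{\W'}(\lambda).
\end{equation}
This statement involves only $\W'$ and the defect, and it is additive over the
components of $G'$. We may thus assume that $G'$ is connected.

For $C\in\cS_s$, let $C^\circ$ be the set of vertices of $C$ which lie in no member
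of $\cS_1,\dots,\cS_{s-1}$. Suppose that $C^\circ=\emptyset$. Then
$E'_C\subset A_s$, so $C=V'$ and $\alpha'$ is trivial. It follows that
$b_r=1\le N_{\W'}(\lambda)$ for all $r\ge s$, and \eqref{eq:count} for $t\ge s$
follows from the case $t=s-1$. We may therefore assume that $C^\circ\ne\emptyset$
for all $C\in\cS_s$ with $s\le t$.

\emph{Step 1: The forest and the test functions.}
No set now occurs twice in $\cS_1,\dots,\cS_t$, so
$\cL:=\cS_1\cup\dots\cup\cS_t$ has $b_1+\dots+b_t$ members. By
Lemma~\ref{lem:nested}, any two members are nested or disjoint. Thus $\cL$ is a
rooted forest under inclusion. Its roots are the maximal members, and its chains
have at most $t$ nodes. A vertex lies in $C^\circ$ exactly when $C$ is the smallest
member containing it.

Define $\varphi$ on each root $C$ to be the function $\varphi_C$ of \eqref{eq:phi}.
We have two properties.
\begin{itemize}
\item[(i)] A loose edge $e$ starting in $K\in\cL$ ends in $K$, and
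$\nabla_e\varphi=0$.
\item[(ii)] If $K$ is not a root, then every edge $e$ starting in $K$ ends in
$K^+$, and $\nabla_e\varphi=0$.
\end{itemize}
The first holds because $A_1\subset A_s$ for all $s$. The second holds because
$E'_K\subset A_s$ if $K^+\in\cS_s$.

For $y\in\C^\cL$, let $f_y$ be equal to $y_K\varphi$ on each $K^\circ$ and to zero
elsewhere. The map $y\mapsto f_y$ is injective.

\emph{Step 2: The contributions of the edges.}
Let $e$ be two-way. By~(i), its ends lie in the same members of $\cL$, and
$\nabla_ef_y=0$.

Let $e$ be one-way, from $u$ to $v$. By~(i), each member containing $u$ contains
$v$. If $v$ lies in no member, then $f_y(u)=f_y(v)=0$. Otherwise $v\in K^\circ$ for
some $K$, and each member containing $u$ contains $K$. There are three cases.
\begin{itemize}
\item If $u\in K$, then $u\in K^\circ$ and $\nabla_ef_y=0$.
\item If $u\notin K$ and $K$ is a root, then $u$ lies in no member, so
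$|\nabla_ef_y|=|y_K|$.
\item If $u\notin K$ and $K$ is not a root, then (ii) for $\bar e$ gives
$u\in(K^+)^\circ$ and $|\nabla_ef_y|=|y_K-y_{K^+}|$.
\end{itemize}

Let $e$ be rigid. If neither end lies in a member other than a root, then
$\nabla_ef_y$ depends only on the root coordinates. Otherwise, after reversing $e$
if necessary, it starts in $K^\circ$ for some non-root $K$. By~(ii), it ends in
some $L^\circ$ with $L\subset K^+$, and $|\nabla_ef_y|=|y_K-y_L|$. If $L\ne K^+$,
then (ii) for $\bar e$ gives $K\subset L^+\subset K^+$, so $L^+\in\{K,K^+\}$. In all
cases, $K$ and $L$ are equal or related.

\emph{Step 3: Conclusion.}
By Step~2, the rigid edges contribute to $Q(f_y)$ and $Q'(f_y)$ an expression of
the form $Z(y)+\sum c_{KL}|y_K-y_L|^2$, as in \eqref{eq:P}. Let $a_K$ be the total
$w'$-weight of the one-way edges from $V'\setminus K$ to $K^\circ$, and let
$m_K=\lambda\sum_{v\in K^\circ\setminus D_V}w'(v)$. Then
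\[
  Q'(f_y)=P'(y)\qquad\text{and}\qquad Q(f_y)\ge P(y).
\]
In the inequality, we dropped the one-way edges with both ends in the same set
$K^\circ$. Now (I1), (I2), Lemma~\ref{lem:forest} and Lemma~\ref{lem:forms}(b) give
\[
  |\cL|=\nu_+(P)+\nu_\le(P)\le\nu_+(Q)+t\,\nu_\le(P')
  \le\nu_+(Q)+t\,N_{\W'}(\lambda).\qedhere
\]
\end{proof}

\begin{theorem}[Index-dependent shift]\label{thm:index}
Let $\psi\colon\W\to\W'$ be an M-homomorphism, $1\le j\le n$ and $1\le k\le n'$.
Then
\[
  j+\gamma_k>n\qquad\text{implies}\qquad\lambda_k(\W')\le\lambda_j(\W).
\]
\end{theorem}

\begin{proof}
Suppose that $\lambda:=\lambda_j(\W)<\lambda_k(\W')$. Then $N_\W(\lambda)\ge j$ and
$N_{\W'}(\lambda)\le k-1$. Proposition~\ref{prp:count} gives
$\sum_{s=1}^t(b_s-k+1)\le n-j$ for all $t\ge0$, the case $t=0$ being trivial. Since
$(b_s)$ is non-increasing, the supremum of the left hand side is $\gamma_k$. Hence
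$j+\gamma_k\le n$.
\end{proof}

\section{Extremal weights and optimality}
\label{sec:optimal}

In this section, we fix an MW-homomorphism $\psi$ and the potentials, and we vary
the weights.

\subsection{The optimal shift}

\begin{proposition}\label{prp:weights}
Let $(D_V,D_E)$ be any admissible pair, with $\tau$ weakly balanced sinks. Then
there are weights on $G$ and $G'$ for which $\psi$ is an MW-homomorphism with
defect $(D_V,D_E)$, and
\[
  N_\W(1)=n,\qquad N_{\W'}(1)\le\tau .
\]
\end{proposition}

\begin{proof}
Let $R\subset V'$ consist of one vertex from each weakly balanced sink, and put
\[
  \cU:=\{f\colon V'\to\C\mid f=0\text{ on }R,\ \nabla_ef=0\text{ for }e\in E_2\}.
\]
In this proof, $\|f\|$ denotes the unweighted Euclidean norm.

\emph{Step 1: There are $a_e>0$ such that $\sum_{e\in E_1}a_e\rho_e$ is positive
definite on $\cU$.}
We may assume that $\cU\ne\{0\}$. Let $\mathcal X\subset\R^{E_1}$ be the convex
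hull of the vectors $(\rho_e(f))_{e\in E_1}$ with $f\in\cU$ and $\|f\|=1$. This set
is compact.

Suppose that $\mathcal X$ meets $(-\infty,0]^{E_1}$. Then there are non-zero
$f_1,\dots,f_N\in\cU$ with $\sum_i\rho_e(f_i)\le0$ for all $e\in E_1$. The map
$\Phi=(f_1,\dots,f_N)$ satisfies \eqref{eq:weak} at every edge. By
\eqref{eq:support}, no loose edge leaves its support, so the support contains an
$A_1$-sink $C$. The restriction of $\Phi$ shows that $C$ is weakly balanced. Hence
$C$ meets $R$, where $\Phi$ vanishes, which is a contradiction.

Thus $\mathcal X$ can be strictly separated from the closed convex cone
$(-\infty,0]^{E_1}$. This gives $a_e\ge0$ such that
$\min_{x\in\mathcal X}\sum_ea_ex_e>0$. By compactness, we can increase all $a_e$
slightly and keep this property.

\emph{Step 2: The weights on $G'$.}
By (I3), there are $L,\varepsilon>0$ such that
\[
  \frac L2\sum_{e\in E_2}|\nabla_ef|^2+\sum_{e\in E_1}a_e\rho_e(f)
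  >\varepsilon\|f\|^2
\]
for all non-zero $f$ vanishing on $R$. Put $w'_e=L$ for $e\in E_2$ and
$w'_e=w'_{\bar e}=a_e$ for $e\in E_1$. Put $w'_e=\delta$ for $e\in E_0$, where
$\delta>0$ will be chosen below. On the vertices, set
\[
  w'(v)=\varepsilon+\sum_{e\in E_1,\ \bd_+e=v}a_e .
\]
For any $\delta$, the form $q^{\W'}_1$ is positive definite on the functions
vanishing on $R$. Hence $N_{\W'}(1)\le|R|=\tau$.

\emph{Step 3: The weights on $G$.}
Every edge outside $D_E$ has a preimage, and we divide its weight equally among its
preimages. Edges lying over $D_E$ get the weight $\delta$. If $\delta|E|<L$, then
$\psi_*w\le w'$ on $E'$, with strict inequality exactly on $D_E$.

Let $X=\psi^{-1}(D_V)$. For $v\in V\setminus X$ put
\[
  w(v)=\frac{\varepsilon}{|\psi^{-1}(\psi v)|}
  +\sum_{e\in\psi^{-1}(E_1),\ \bd_+e=v}w_e .
\]
Then $\psi_*w=w'$ on $V'\setminus D_V$.

Let $g\colon V\to\C$ vanish on $X$. In $q^\W_1(g)$, the edges over
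$E_1\cup\overline{E_1}$ cancel against the sums in the definition of $w(v)$. The
edges over $E_2\setminus D_E$ have both ends in $X$ and contribute nothing. All
other edges have weight at most $\delta$. Therefore
\[
  q^\W_1(g)\le\bigl(2\delta|E|-\varepsilon/n\bigr)\|g\|^2 .
\]
Fix $\delta$ so small that $\delta|E|<L$ and the factor in brackets is negative.
Finally, give all vertices in $X$ the same large weight. Then $\psi_*w>w'$ on
$D_V$, and $q^\W_1$ is negative definite by (I3). Thus $N_\W(1)=n$.
\end{proof}

\begin{theorem}[Optimal shift]\label{thm:opt-shift}
Let $\psi\colon\W\to\W'$ be an MW-homomorphism, with arbitrary magnetic potential.
Then $\W'\shift{s}\W$ is forced by $\psi$ if and only if $s\ge n-\tau$.
\end{theorem}

\begin{proof}
The condition is sufficient by Theorem~\ref{thm:shift}. If $s<n-\tau$, the weights
of Proposition~\ref{prp:weights} violate \eqref{eq:shift} at $\lambda=1$.
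\end{proof}

\subsection{Removing sinks}

The next lemma adapts the expansion phase of the Chu--Liu--Edmonds algorithm
\cite{CL65,Edm67} to magnetic potentials.

\begin{lemma}\label{lem:branching}
If $\gamma_k<\infty$, there are sets $R\subset V'$ and $T\subset E'$ with
$|R|\le k-1$ and $|T|\le\gamma_k$ such that, for every $A\supset A_1\cup T$, all
balanced $A$-sinks meet $R$.
\end{lemma}

\begin{proof}
Let $t$ be the number of indices $s$ with $b_s\ge k$. If $t=0$, let $R$ consist of
one vertex from each member of $\cS_1$. If $t\ge1$, then $b_{t+1}\le k-1<b_t$. By
Lemma~\ref{lem:nested}, we can select $k-1$ members of $\cS_t$ so that each member
of $\cS_{t+1}$ contains a selected one. Inside each selected member, choose a
descending chain of members of $\cS_{t-1},\dots,\cS_1$ and a vertex lying in all of
them. Let $R$ be the set of these vertices. In both cases, all members of
$\cS_{t+1}$ meet $R$. For $s\le t$, exactly $b_s-k+1$ members of $\cS_s$ miss $R$.

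Call a vertex \emph{$A$-anchored} if an $A$-path leads from it to $R$ or to a
closed $A$-path of non-zero flux. Call $A$ \emph{anchoring} if all vertices are
$A$-anchored. This property passes to supersets of $A$. It holds if and only if all
balanced $A$-sinks meet $R$. In particular, $A_{t+1}$ is anchoring.

\emph{Claim.} Let $C\in\cS_s$ and $A\supset A_s$, and suppose that $A\cup E'_C$ is
anchoring. If $C$ meets $R$, then $A$ is anchoring. Otherwise $A\cup\{e\}$ is
anchoring for some edge $e$.

If no $A$-path leads from a vertex $v$ to $C$, then all $(A\cup E'_C)$-paths
starting at $v$ are $A$-paths, so $v$ is $A$-anchored. From any other vertex,
$A$-paths lead to every vertex of $C$. It is therefore enough to anchor one vertex
of $C$. If $C$ meets $R$, nothing has to be added. Assume now that $C$ misses $R$.

Suppose first that a closed $(A\cup E'_C)$-path of non-zero flux meets $C$. Cut it
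at all its visits to $C$ into pieces $p_1,\dots,p_r$. In each piece, all edges but
the first start outside $C$ and hence lie in $A$. Close up each $p_i$ by an
$A_s$-path $\tilde p_i$ in $C$. The paths $\tilde p_r,\dots,\tilde p_1$ form a
closed $A_s$-path in $C$, whose flux is zero. So one of the closed paths
$p_i\tilde p_i$ has non-zero flux, and we take its first edge as $e$.

In the remaining case, an $(A\cup E'_C)$-path leads from $C$ either to $R$ or to a
closed $(A\cup E'_C)$-path of non-zero flux which avoids $C$. Such a closed path
is an $A$-path. We take as $e$ the edge by which the first path leaves $C$ for the
last time. This proves the claim.

Recall that $A_{s+1}=A_s\cup\bigcup_{C\in\cS_s}E'_C$. Starting from $A_{t+1}$, we
apply the claim to the members of $\cS_t$ one at a time, then to those of
$\cS_{t-1}$, and so on, always keeping the edges already chosen. We arrive at an
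anchoring set $A_1\cup T$ with $|T|\le\sum_{s=1}^t(b_s-k+1)=\gamma_k$.
\end{proof}

\begin{remark}[Optimal branchings]
Let $\alpha'$ be trivial and $\gamma_k<\infty$. Then $\gamma_k$ is the least number
of non-loose edges in a spanning forest of $G'$ directed towards $k-1$ roots. For
the lower bound, note that each member of $\cS_s$ without a root is left by an edge
of the forest, and this edge lies in $A_{s+1}\setminus A_s$. For the upper bound,
enlarge $R$ to $k-1$ vertices and take a forest of shortest $(A_1\cup T)$-paths
to~$R$.
\end{remark}

\subsection{The complete list of inequalities}

\begin{theorem}[Completeness]\label{thm:complete}
Let $\psi\colon\W\to\W'$ be an MW-homomorphism, $1\le j\le n$ and $1\le k\le n'$.
\begin{enumerate}
\item If the flux condition holds, then $\lambda_k(\W')\le\lambda_j(\W)$ is forced
if and only if $j+\gamma_k>n$.
\item If $G$ is connected, then $\lambda_j(\W)\le\lambda_k(\W')$ is forced if and
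only if $j\le k$.
\end{enumerate}
\end{theorem}

\begin{proof}
The conditions are sufficient by Theorems~\ref{thm:index} and~\ref{thm:flp}. We
show that they are necessary.

(a) Let $j+\gamma_k\le n$ and take $T$ from Lemma~\ref{lem:branching}. Consider the
admissible pair $(D_V,\widetilde D_E)$, where
$\widetilde D_E=D_E\cup T\cup\overline T$. Its loose edges include $A_1\cup T$, so
it has at most $k-1$ balanced sinks. Its one-way edges are also one-way for
$(D_V,D_E)$, so it satisfies the flux condition. By Lemma~\ref{lem:weak} and
Proposition~\ref{prp:weights}, there are weights with defect
$(D_V,\widetilde D_E)$ such that $N_\W(1)=n$ and $N_{\W'}(1)\le k-1$.

The set $\widetilde D_E\setminus D_E$ consists of at most $\gamma_k$ pairs
$\{e,\bar e\}$. Each has a preimage pair in $G$, because $(D_V,D_E)$ is admissible.
Raise the weight of one preimage pair until $(\psi_*w)_e=w'_e$. Then $\psi$ is an
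MW-homomorphism with defect $(D_V,D_E)$. The form $q^\W_1$ is unchanged on a
subspace of codimension at most $\gamma_k$, so now $N_\W(1)\ge n-\gamma_k\ge j$.
As $\W'$ is unchanged, we obtain $\lambda_j(\W)\le1<\lambda_k(\W')$.

(b) Let $j>k$. Choose a set $S$ of $k$ vertices of $G$ with distinct images, and
add $L>0$ to the weight of each vertex in $S$ and in $\psi(S)$. This does not
change $\psi_*w-w'$. Testing with functions supported on $\psi(S)$ shows that
$\lambda_k(\W')\to0$ as $L\to\infty$. On the other hand, $\lambda_j(\W)$ is at
least the minimum of the Rayleigh quotient over the functions vanishing on $S$.
This minimum does not depend on $L$, and it is positive because $G$ is connected.
\end{proof}

\section{Applications}
\label{sec:applications}

We conclude with some consequences of these results, and with examples which show
the difference from the rank bound and the role of the flux condition.

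\subsection{The role of the weight conditions}

Apart from trivial defects, measure preservation is necessary for the shift in
Theorem~\ref{thm:flp} to be forced.

\begin{corollary}
An MW-homomorphism forces $\W'\shift{n-n'}\W$ if and only if every loose edge is a
loop with potential zero. If $G'$ has neither loops nor isolated vertices, this
happens if and only if it is measure preserving.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:opt-shift}, the relation is forced if and only if every vertex
forms a weakly balanced sink. This requires all loose edges to be loops. Loose loops
are two-way, so \eqref{eq:weak} then says that their potential vanishes.
\end{proof}

On the other hand, a two-sided estimate holds without any weight inequalities.

\begin{corollary}
Let $\psi\colon\W\to\W'$ be an M-homomorphism which is surjective on the vertices.
Let $\hat\tau$ be the number of weakly balanced sinks in $G'$ for the sets
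\[
  \widehat D_V=\{v\in V'\mid(\psi_*w)(v)<w'(v)\},\qquad
  \widehat D_E=\{e\in E'\mid(\psi_*w)_e>w'_e\}.
\]
Then $\W\shift{n'-\hat\tau}\W'\shift{n-\tau}\W$.
\end{corollary}

\begin{proof}
The second relation is Theorem~\ref{thm:shift}. Let
$\widehat\W=(G',\alpha',\hat w)$, where $\hat w=\min\{\psi_*w,w'\}$ on vertices and
$\hat w=\max\{\psi_*w,w'\}$ on edges. Then $\psi\colon\W\to\widehat\W$ is an
MW-homomorphism, and the identity $\W'\to\widehat\W$ has defect
$(\widehat D_V,\widehat D_E)$. Hence $\W\less\widehat\W\shift{n'-\hat\tau}\W'$.
\end{proof}

\subsection{Contracting vertices}

Let $\W'=\W/\{v_1,v_2\}$ arise by identifying two vertices and keeping all edges.
For standard weights the quotient map is measure preserving. For combinatorial
weights, i.e.\ all weights equal to $1$, and non-adjacent $v_1,v_2$, the shift in
\cite[Corollary~4.7]{FLP22} is $1+\min\{\deg v_1,\deg v_2\}$. The dependence on the
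degrees can be removed.

\begin{corollary}
For combinatorial weights and any magnetic potential,
$\W\less\W/\{v_1,v_2\}\shift{2}\W$.
\end{corollary}

\begin{proof}
The defect consists of the merged vertex alone. Each of the other $n-2$ vertices
forms a balanced sink, so $n-\tau\le2$.
\end{proof}

This special case also follows from Cauchy interlacing with a common principal
submatrix; see~\cite{HPS09} for results of this kind without potential. The value
$2$ is needed for all degrees $d\ge1$. Indeed, contracting the part of size two in
$K_{2,d}$ raises the largest eigenvalue from $d+2$ to $2d+2$.

\subsection{Perturbations of full rank}

In the next two examples, $\psi$ is the identity and the space $\cU_0$ of
Remark~\ref{rem:rank} is zero. The rank bound therefore gives no information.

\begin{example}
Attach a pendant edge to each vertex of a graph of order $p$, and take any magnetic
potential. Lower the weights of the new vertices and raise those of the new edges.
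The two ends of each new edge form a balanced sink, so $n=2p$ and $\tau=p$. Hence
$\W\less\W'\shift{p}\W$, and no smaller shift is forced.
\end{example}

\begin{example}\label{ex:spider}
Let $G$ be a tree with a centre $o$ and $d\ge2$ legs. Each leg is a path
$x_1,\dots,x_{2m}$, with $x_{2m}$ adjacent to $o$, so that $n=2dm+1$. Let $D_V$
consist of $o$ and all $x_{2i-1}$, and let $D_E$ consist of all edges between
$x_{2i-1}$ and $x_{2i}$. The one-way edges run from $x_{2i+1}$ to $x_{2i}$, where
$x_{2m+1}:=o$.

For $t\le m$, the members of $\cS_t$ are the $d$ sets $\{x_1,\dots,x_{2t}\}$. For
$t>m$ we have $\cS_t=\{V'\}$. Thus $\gamma_k=m(d-k+1)$ for $2\le k\le d$, and
\[
  \lambda_k(\W)\le\lambda_k(\W')\le\lambda_{m(d+k-1)+2}(\W)
  \qquad\text{for }2\le k\le d .
\]
By Theorem~\ref{thm:complete}, all these indices are optimal. For $d=2$ we obtain
the path mentioned in the introduction. There, the optimal uniform shift only gives
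$\lambda_2(\W')\le\lambda_{4m+1}(\W)$. For $m\ge2$, a single shift therefore does
not capture all forced inequalities.
\end{example}

\subsection{A threshold for the magnetic flux}

Let $G=G'$ be the cycle with vertices $u_1,v_1,\dots,u_\ell,v_\ell$, where
$\ell\ge1$ and $u_{\ell+1}:=u_1$. Let $\theta\in[-\pi,\pi]$. We put the potential
$\theta/\ell$ on the edges from $u_i$ to $v_i$, and the potential $0$ on the edges
from $v_i$ to $u_{i+1}$. Let $D_E$ consist of the latter edges and their reversals,
and let $D_V=\{u_1,\dots,u_\ell\}$.

\begin{proposition}\label{prp:flux}
For the identity with this defect, $\lambda_1(\W')\le\lambda_{2\ell}(\W)$ is forced
if and only if $|\theta|\le\ell\pi/3$.
\end{proposition}

\begin{proof}
The only sink is $V'$. By Theorem~\ref{thm:opt-shift}, we have to decide when it is
weakly balanced. With $z_i=\Phi(u_i)$, condition \eqref{eq:weak} says that
$\Phi(v_i)=z_{i+1}$ and
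\[
  \|z_i\|^2\le2\operatorname{Re}
  \langle z_i,\mathrm e^{\mathrm i\theta/\ell}z_{i+1}\rangle .
\]
If $|\theta|\le\ell\pi/3$, then $\Phi=1$ is a solution.

Conversely, a non-zero solution has $z_i\ne0$ for all $i$. Let $\beta_i$ be the
angle between $z_i$ and $\mathrm e^{\mathrm i\theta/\ell}z_{i+1}$ in the underlying
real Euclidean space. Then $\|z_i\|\le2\|z_{i+1}\|\cos\beta_i$, so $\beta_i<\pi/2$
and $\prod_i(2\cos\beta_i)\ge1$. Concavity of $\log\cos$ gives
$\sum_i\beta_i\le\ell\pi/3$. The angle between $z_1$ and
$\mathrm e^{\mathrm i\theta}z_1$ equals $|\theta|$. By the triangle inequality for
angles, it is at most $\sum_i\beta_i$.
\end{proof}

For $0<|\theta|\le\ell\pi/3$ there is no balanced sink. Then $\gamma_1=0$, although
$\lambda_1(\W')\le\lambda_n(\W)$ is forced. Hence the flux condition cannot be
dropped from Theorem~\ref{thm:complete}(a), and weak balance cannot be replaced by
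balance in Theorem~\ref{thm:opt-shift}.

\end{document}
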